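# The Maximum Wiener Index of Triangulations and Quadrangulations of Given Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wiener index of a connected graph is the total distance over all unordered pairs of its vertices. Czabarka, Dankelmann, Olsen and Székely bounded it by $\frac{n^3}{6\kappa}+O(n^{5/2})$ for $\kappa$-connected simple triangulations and quadrangulations of order $n$, and conjectured the exact maxima. Two of their five cases have since been settled. We settle the other three for all sufficiently large $n$: 4-connected triangulations, 5-connected triangulations and 3-connected quadrangulations. In each case the maximizer is unique, and every other graph falls short by at least $n/\kappa-O(1)$. We also prove an explicit bound $\frac{n^3}{6\kappa}+O(n^2)$ for all $\kappa$-connected plane graphs of bounded face length.

## 1. Definitions and Earlier Results on the Wiener Index

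The *Wiener index* of a connected graph $G$ is
$$W(G)=\sum_{\{u,v\}\subseteq V(G)}d_G(u,v),$$
where $d_G$ denotes distance. It originates in Wiener's work on boiling points [11]. Among connected graphs of order $n$, the path has the largest Wiener index. Bounds in terms of connectivity were given by Favaron, Kouider and Mahéo [6] and by Dankelmann, Mukwembi and Swart [5].

A *triangulation* or *quadrangulation* is a plane graph whose faces are all bounded by 3-cycles or all by 4-cycles, respectively. Except in Section 6, graphs are simple. Czabarka, Dankelmann, Olsen and Székely [4] proved
$$W(G)\le \frac{n^3}{6\kappa}+O(n^{5/2})\tag{1}$$
for $\kappa$-connected triangulations with $\kappa=3,4,5$, and for $\kappa$-connected quadrangulations with $\kappa=2,3$.

The exact maximum over all triangulations, conjectured in [3] and [4], was established by Ghosh, Győri, Paulos, Salia and Zamora [7]. Győri, Paulos and Xiao [8] established the maximum over all quadrangulations. To our knowledge, (1) has remained the best bound in the other three cases.

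We write $N_i(v)$ for the set of vertices at distance $i$ from $v$, and $\sigma(A,B)=\sum_{u\in A}\sum_{v\in B}d(u,v)$. We put $x_+=\max(x,0)$, and $[P]$ is 1 if the statement $P$ holds and 0 otherwise.

## 2. Summary of the Results

Let $\mathcal G_3$ be the class of 3-connected quadrangulations. Let $\mathcal G_4$ and $\mathcal G_5$ be the classes of 4-connected and 5-connected triangulations. From constructions and computer searches, the maximum Wiener index in $\mathcal G_\kappa$ was conjectured in [4] to be $w_\kappa(n)$, where
$$w_3(n)=\frac{n^3}{18}+\frac{n^2}{3}-\frac{17n}{6}+\begin{cases}20&n\equiv0\\ 184/9&n\equiv1\\ 206/9&n\equiv2\end{cases}\pmod 3,$$
$$w_4(n)=\frac{n^3}{24}+\frac{n^2}{4}+\begin{cases}n/3-2&n\equiv0,2\\ 5n/24-3/2&n\equiv1\\ 5n/24-1&n\equiv3\end{cases}\pmod 4,$$
$$w_5(n)=\frac{n^3}{30}+\frac{3n^2}{10}-\frac{23n}{15}+\begin{cases}32&n\equiv0\\156/5&n\equiv1\\168/5&n\equiv2\\31&n\equiv3\\161/5&n\equiv4\end{cases}\pmod 5.$$

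Our main theorem (Theorem 2) proves all three conjectures for large $n$, together with the conjecture of [4] that the maximizer is eventually unique. We describe a graph $M_n^\kappa\in\mathcal G_\kappa$ with $W(M_n^\kappa)=w_\kappa(n)$, and show that every other $G\in\mathcal G_\kappa$ of order $n$ satisfies
$$W(G)\le w_\kappa(n)-\frac n\kappa+O(1).$$
For large $n$, the graphs $M_n^\kappa$ are therefore the constructions of [4], written in coordinates. We do not compute how large $n$ must be.

Section 3 replaces the error term in (1) by $\frac52n^2$ for every $n$. The same bound shows that a nearly extremal graph has nearly maximum diameter. Section 4 describes the extremal graphs, which are long tubes with two caps. Section 5 follows the general plan of the stability method [10]: a nearly extremal graph is such a tube apart from boundedly many vertices, and its ends can then be determined. Section 6 treats non-simple graphs.

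## 3. An Upper Bound for Plane Graphs of Given Connectivity

The first lemma is a standard fact on minimal separators; see [9], and [1, 7] for related statements.

**Lemma 1.** *Let $G$ be a 2-connected plane graph, and let $Y$ be an inclusion-minimal set of vertices separating $u$ from $v$. Then some simple closed curve separates $u$ from $v$, meets $G$ exactly in $Y$, and passes through no face twice.*

*Proof.* Let $A$ and $B$ be the components of $G-Y$ containing $u$ and $v$. Every vertex of $Y$ has neighbors in both, so $G-B$ is connected. The edges leaving $B$ therefore form a cycle in the dual graph.

Those with a given end $y\in Y$ are consecutive on this cycle. Otherwise two of them and a path in $B$ would form a cycle of $G$ with vertices of $Y$ on both sides. This is impossible, since $A$ is connected and avoids that cycle. Sliding the dual cycle along these edges to $Y$ gives the curve. ∎

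The next proof adds one vertex at a time and counts distance layers as in [6]. Bickle and Che [2] did this for maximal $k$-degenerate graphs, where the intermediate graphs stay $k$-connected. Here Lemma 1 replaces that property.

**Theorem 1.** *Let $G$ be a $\kappa$-connected plane graph, $\kappa\ge2$, with order $n$, diameter $D$ and faces of length at most $\ell$. Put $m=\lfloor\kappa/2\rfloor\lfloor\ell/2\rfloor$. Then*
$$W(G)\le\frac{n^3-(n-\kappa D)_+^3}{6\kappa}+\Big(m+\frac12\Big)n^2 .$$

In all five cases of (1) we have $m\le2$.

*Proof.* Order the vertices by nondecreasing distance from a vertex $x$. Let $v$ have $p\ge1$ predecessors, let $u$ be one farthest from $v$, and put $e=d(u,v)$. We claim that $N_j(v)$ contains at least $\kappa$ predecessors of $v$ whenever $m<j<e-m$.

Choose a minimal $Y\subseteq N_j(v)$ separating $u$ from $v$. Some $w\in Y$ lies on a shortest $(x,v)$-path or on a shortest $(x,u)$-path. Hence
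$$d(x,w)\le d(x,v)-\min(j,e-j)<d(x,v)-m .$$
We have $|Y|\ge\kappa$, and consecutive vertices on the curve of Lemma 1 are at distance at most $\lfloor\ell/2\rfloor$. So at least $\kappa$ vertices of $Y$ are within distance $m$ of $w$. All of them precede $v$, which proves the claim.

For $2m\le k<e$, apply the claim to $m<j\le k-m$. It shows that at most $p-\kappa(k-2m)$ predecessors are at distance greater than $k$ from $v$. The distances from $v$ to its predecessors thus sum to at most $2mp+\sum_{i=0}^{D-1}(p-\kappa i)_+$. Summing over $p$ gives
$$W(G)\le mn^2+\frac12\sum_{i=0}^{D-1}(n-\kappa i)_+^2\le mn^2+\frac{n^2}2+\frac12\int_0^D(n-\kappa s)_+^2\,ds,$$
which is the stated bound. ∎

## 4. Tubes and the Extremal Triangulations and Quadrangulations

In Sections 4 and 5, $\kappa\in\{3,4,5\}$ and $G\in\mathcal G_\kappa$. Put $\omega=6,8,15$ for $\kappa=3,4,5$, respectively. Then
$$w_\kappa(n)=\frac{n^3}{6\kappa}+\frac{\omega n^2}{2\kappa^2}+O(n).\tag{2}$$

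A *ring* is a cutset of $\kappa$ vertices. For $\kappa=3$, where $G$ is bipartite, we also require it to lie in one color class. Each vertex of a ring $K$ has a neighbor in every component of $G-K$. As $G$ has no $K_{3,3}$ minor, there are exactly two components, the *sides* of $K$.

The curve of Lemma 1 consists of $\kappa$ arcs, called *links*. For $\kappa=4,5$ we may take the links to be edges. For $\kappa=3$, a link joins opposite corners of a face whose other two corners lie on different sides. In all cases, two vertices of a ring are at distance at most 2.

The following is a one-sided form of [4, Lemma 2], and for $\kappa=5$ the proof is the same.

**Lemma 2.** *Let $\kappa\in\{3,5\}$. If every vertex in a side $B$ of a ring has a neighbor in the ring, then $|B|=1$.*

*Proof.* For $\kappa=3$, the set $B$ is both independent and connected. For $\kappa=5$, suppose $|B|=b\ge2$. By Euler's formula, at most $3b+2$ edges meet $B$. Since $G[B]$ is outerplanar, at most $2b-3$ of them have both ends in $B$. The degrees in $B$ then sum to less than $5b$, a contradiction. ∎

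A *tube* is a sequence of rings $K_0,\dots,K_r$ whose sides can be named $A_i,B_i$ so that $A_{i+1}=A_i\cup K_i$. Menger's theorem, applied to a vertex of $A_i$ and one of $B_{i+1}$, gives a perfect matching between $K_i$ and $K_{i+1}$. Fix one for each $i$.

For $\kappa=3$, the links of different rings lie in different faces, and we draw them in as auxiliary edges. In all cases, the links of $K_i$ and $K_{i+1}$ now bound an annulus with no interior vertex. The matching cuts it into $\kappa$ quadrilaterals. Each has exactly one diagonal, because the faces at a link are triangles.

Write $K_i=\{v_{i,a}:a\in\mathbb Z_\kappa\}$ in cyclic order, with $v_{i,a}$ matched to $v_{i+1,a}$. We call $a$ the *column* of $v_{i,a}$. Give the cell $(i,a)$ the sign $+$ if its diagonal is $v_{i,a}v_{i+1,a+1}$, and $-$ if it is $v_{i,a+1}v_{i+1,a}$. The cells with a given $i$ form a *row*. The tube is *straight* if all rows have the same sign pattern, and the numbers of $+$ and $-$ in this pattern differ by at most one.

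**Lemma 3.** *A tube with $r\ge2$ satisfies $\sigma(K_0,K_r)\le\kappa^2r+\omega$. If $r\ge4$ and equality holds, the tube is straight.*

*Proof.* Put $o(a,b)=d(v_{0,a},v_{r,b})-r$, so that $o(a,a)=0$. A path can move to a neighboring column at no extra cost along a diagonal of the appropriate sign. It can also do so across a link at cost $\lambda$, where $\lambda=2$ for $\kappa=3$ and $\lambda=1$ otherwise. Hence
$$o(a,a+1)+o(a+1,a)\le\lambda,\tag{3}$$
and the left side is 0 if both signs occur between these two columns.

For $\kappa=4,5$ we also have
$$o(a,a+2)+o(a+2,a)\le2.\tag{4}$$
Indeed, if both signs occur among the cells $(i,a)$ and $(i,a+1)$, $0\le i<r$, then both terms are at most 1. Otherwise one term is 0, as $r\ge2$, and the other is at most 2. Summing over all pairs of columns gives $\omega$.

If equality holds, all rows have the same pattern, by the remark after (3). Suppose the tube is not straight. Up to symmetry, the pattern is then $(+,\dots,+)$, or it is $(+,\dots,+,-)$ with $\kappa\ge4$. In the first case $o(0,1)=o(1,0)=0$, since $r\ge\kappa-1$. In the second, $o(0,\kappa-2)=0$ and $o(\kappa-2,0)\le1$. So (3) or (4) is strict, a contradiction. ∎

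**Definition 1.** The graphs $U_3$ and $U_5$ have vertex set $\mathbb Z$. Two integers are adjacent in $U_3$ if they differ by 1 or 3, and in $U_5$ if they differ by 2, 3 or 5. The vertex $t$ has *height* $h(t)=t$ and column $t\bmod\kappa$.

The graph $U_4$ has the vertices $(h,a)\in\mathbb Z\times\mathbb Z_4$ with $h\equiv a\pmod2$. The vertex $(h,a)$ has height $h$ and column $a$, and is adjacent to $(h\pm1,a\pm1)$ and $(h\pm2,a)$.

Let $\eta=3,2,5$ for $\kappa=3,4,5$, respectively. This is the height difference between a vertex $v$ and the next vertex $v^+$ in its column.

A straight tube, continued indefinitely in both directions, is a copy of $U_\kappa$. To see this, reverse the cyclic order if necessary so that $+$ is at least as frequent as $-$. Give $v_{i,a}$ the height $\eta i+h_a$, where $h_0=0$ and $h_{a+1}-h_a$ is read from the table.

| sign of the cells $(i,a)$ | $\kappa=3$ | $\kappa=4$ | $\kappa=5$ |
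|---|---|---|---|
| $+$ | $-2$ | $-1$ | $-2$ |
| $-$ | $4$ | $1$ | $3$ |

This defines an edge-preserving bijection between regular graphs of equal degree, and hence an isomorphism. Heights within a ring differ by at most $\eta+1$.

In the resulting drawing on the cylinder, the faces of $U_3$ are the cycles $t,t+1,t+4,t+3$. The faces of $U_4$ and $U_5$ are their triangles. The patterns $({+}{+}{-})$, $({+}{+}{-}{-})$ and $({+}{+}{+}{-}{-})$ give the *slanted rings*
$$\{t,t+2,t+4\},\qquad\{(h,a),(h+1,a\pm1),(h+2,a+2)\},\qquad\{t,t+2,t+4,t+6,t+3\}.$$

Now let two distinct vertices have height difference $t\ge0$. For $\kappa=3,5$ and $j\ge2$, induction on $j$ shows that their distance exceeds $j$ exactly when $t>\kappa j$ or $t=\kappa j-1$. Their distance is therefore
$$f(t)=\lceil t/\kappa\rceil+[t\equiv-1\ (\mathrm{mod}\ \kappa)],\quad\text{except that } f(1)=2\text{ for }\kappa=5.\tag{5}$$
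In $U_4$ their distance is 2 if $t=0$, and otherwise it is
$$\lceil t/2\rceil+[\text{the columns differ by }2].\tag{6}$$
These formulas give three facts about $U_\kappa$.

* **(U1)** $d(u,v)\ge|h(u)-h(v)|/\eta$, with equality if $u$ and $v$ are in the same column.
* **(U2)** If $h(v)\ge h(u)+2$, then $d(u,v^+)=d(u,v)+1$.
* **(U3)** For $j\ge3$, the vertices of $N_j(u)$ higher than $u$ form a slanted ring.

**Definition 2.** *Capped tubes* of order $n\ge25$ are constructed as follows.

For $\kappa=3,5$, put $N=n-2\kappa-1$. The *body* is the subgraph of $U_\kappa$ induced by $\{0,\dots,N\}\setminus\{1,N-1\}$. It is bounded by the slanted rings $K$ and $N-K$, where $K=\{0,2,4\}$ or $\{0,2,4,6,3\}$. For each link $ab$ of $K$, add a vertex $y_{ab}$ adjacent to $a$ and $b$. Add a vertex $z$ adjacent to all $y_{ab}$. For $\kappa=5$, also join the $y_{ab}$ in a cycle, in the order of the links. These $\kappa+1$ vertices form a *cap*. Cap the other end symmetrically, and call the result $M_n^\kappa$.

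For $\kappa=4$, the body consists of the vertices of heights $1,\dots,q$. Each end is a face of length four. Close it either by joining the two vertices of extreme height (an *edge end*), or by adding a vertex adjacent to all four corners (a *vertex end*). The graph $M_n^4$ has two edge ends if $n=2q$, and one end of each kind if $n=2q+1$.

**Proposition 1.** *Capped tubes belong to $\mathcal G_\kappa$, and $W(M_n^\kappa)=w_\kappa(n)$. The only other capped tubes, those with $\kappa=4$ and two vertex ends, have Wiener index $w_4(n)-n/4+O(1)$.*

*Proof. Connectivity.* We use Lemma 1. For $\kappa=3$, a cutset of size two would be a pair of opposite corners of two different faces. No such pair occurs, either in the faces listed above or in the six faces at each cap. For $\kappa=4,5$, every triangle is a face.

For $\kappa=5$, moreover, every 4-cycle has a chord. This holds in $U_5$, and in a cap together with its ring, which is an icosahedron minus a vertex. Any other 4-cycle has two opposite ring vertices with a common neighbor in the cap, and these are adjacent. Thus no cycle of length less than $\kappa$ separates.

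*Distances in the body.* Any two vertices of an end ring are at distance at most 2 within the body. So distances in the body are those of $U_\kappa$, with one exception for each edge end. The added edge lowers the distance between its own ends by 1, and by (6) it changes no other distance.

*The case $\kappa=4$.* By (6), the four distances between two heights that differ by $t\ge1$ sum to $2t+2$. So the body has Wiener index
$$2q+\sum_{t=1}^{q-1}(q-t)(2t+2)=\frac{q(q+1)(q+2)}3 .$$
An edge end subtracts 1. A vertex end adds $2\sum_{h=1}^q\lceil h/2\rceil=2\lfloor(q+1)^2/4\rfloor$. If there are two added vertices, their distance is $\lfloor q/2\rfloor+1$. Both assertions for $\kappa=4$ follow.

*The cases $\kappa=3,5$.* For $v$ outside the lower cap,
$$d(y_{ab},v)=1+\min\{d(a,v),d(b,v)\},\qquad d(z,v)=2+\min_{a\in K}d(a,v).\tag{7}$$
Assign *positions* as follows: $\pi(t)=t$ in the body, $\pi(y_{ab})=\max(a,b)-\kappa$, $\pi(z)=1-\kappa$, and symmetrically in the upper cap. The positions are the $n-2$ integers from $1-\kappa$ to $N+\kappa-1$, with $1$ and $N-1$ used twice.

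By (5) and (7),
$$d(u,v)=f(|\pi(u)-\pi(v)|),\tag{8}$$
apart from the following exceptions and their mirror images.

* For $\kappa=3$, the distances of $(y_{04},2)$ and $(y_{24},0)$ are larger by 2. The distances inside the cap sum to 9 instead of 7.
* For $\kappa=5$, the distances of $(y_{03},4)$, of $(y_{24},3)$, of $(y_{46},t)$ for $t=0,3,5$, and of $(y_{36},t)$ for $t=2,4,7$ are larger by 1. The distances inside the cap sum to 20 instead of 19.

By (U2), only body vertices $t\le12$ need checking. Pairs in different caps follow by applying (7) twice.

The corrections at each end total $\gamma=6$ for $\kappa=3$ and $\gamma=9$ for $\kappa=5$. With $F(r)=\sum_{t=1}^rf(t)$, we obtain
$$W(M_n^\kappa)=\sum_{r=1}^{n-3}F(r)+2F(\kappa)+2F(n-\kappa-3)+f(n-2\kappa-3)+2\gamma.\tag{9}$$
For $\kappa=3$, $F(r)=\frac{r^2+5r}6+\frac23[r\equiv2\ (\mathrm{mod}\ 3)]$. For $\kappa=5$, $F(r)-\frac{r^2+7r}{10}$ equals $1,\frac65,\frac65,1,\frac85$ for $r\equiv0,1,2,3,4\pmod5$.

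Substitution shows that $W(M_n^\kappa)-w_\kappa(n)$ has period $\kappa$. For $\kappa=3$ and $n=26,27,28$, formula (9) gives $1151,1280,1422$. For $\kappa=5$ and $n=28,\dots,32$, it gives $955,1053,1156,1265,1384$. These are the values of $w_\kappa(n)$. ∎

## 5. Sharp Upper Bounds on the Wiener Index

We first determine a nearly extremal graph up to boundedly many vertices. All implied constants are absolute.

**Proposition 2.** *Let $G\in\mathcal G_\kappa$ have sufficiently large order $n$, and suppose $W(G)\ge w_\kappa(n)-n$. Then all but $O(1)$ vertices of $G$ lie in the rings of one straight tube.*

*Proof.* By Theorem 1, the diameter $D$ satisfies $n-\kappa D\le O(n^{2/3})$. Let $x$ be an end of a diametral path. All but $O(n^{2/3})$ of the cutsets $N_i(x)$, $0<i<D$, are then rings. Choose $i_0\in[D/3,2D/3]$ such that $N_{i_0-2}(x),\dots,N_{i_0+2}(x)$ are rings.

Put $L_0=N_{i_0}(x)$. For $i>0$, let the *layers* $L_{-i}$ and $L_i$ consist of the vertices at distance $i$ from $L_0$, on the side of $x$ and on the other side respectively. There are at least $D+1$ layers, and all but the two extreme ones are cutsets. Each side of $L_0$ has at least $n/4$ vertices.

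Call $L_i$ *regular* if $L_{i-2},\dots,L_{i+2}$ are rings. The matchings between consecutive rings show that $L_0$ is regular.

In each layer, mark $(|L_i|-\kappa)_+$ vertices as *surplus*. Their total number $t$ is $O(n^{2/3})$, and only $O(t+1)$ vertices lie in irregular layers.

Number the vertices by $p(v)\in\{1,\dots,n\}$ in order of increasing layer index. Within each layer, put the surplus vertices nearest to $L_0$. Let $s(v)$ count the surplus vertices between $L_0$ and $v$ in this order, including $v$. Put $E=\sum_vs(v)$. Summing over surplus vertices alone gives $E\ge t^2/4$.

For $p(u)<p(v)$ define
$$\theta(u,v)=d(u,v)-\frac{p(v)-p(u)}\kappa-\frac\omega{\kappa^2}.$$
By (2) and the hypothesis,
$$\sum\theta(u,v)=W(G)-\frac{n^3-n}{6\kappa}-\frac\omega{\kappa^2}\binom n2\ge-O(n).\tag{10}$$
We now bound this sum from above. Let $u\in L_i$ and $v\in L_j$.

**Case 1: both layers are regular.** The pairs with $j-i\le1$ contribute $O(n)$. For $j-i\ge2$, let $s_{ij}$ count the surplus vertices between the two layers. The sum of $\theta$ over $L_i\times L_j$ is
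$$\Theta_{ij}=\sigma(L_i,L_j)-\kappa^2(j-i)-\kappa s_{ij}-\omega.$$

Take $\kappa$ internally disjoint paths $P_a$ from a vertex of the first layer to a vertex of the last. Each meets every layer that is a ring exactly once.

Let $k$ satisfy $i\le k\le j-2$, with $L_k,L_{k+1},L_{k+2}$ rings. Let the section of $P_a$ from $L_i$ to $L_k$ have length $k-i+\alpha_a$. Let its section from $L_{k+2}$ to $L_j$ have length $j-k-2+\beta_a$. Counting vertices gives $\sum\alpha_a\le s_{ik}$ and $\sum\beta_a\le s_{kj}$.

Join $u\in P_a$ to $v\in P_b$ by following $P_a$ to $L_k$, taking a shortest path to $P_b\cap L_{k+2}$, and then following $P_b$. By Lemma 3,
$$\sigma(L_i,L_j)\le\kappa^2(j-i)+\omega+\kappa\sum_a\alpha_a+\kappa\sum_b\beta_b.\tag{11}$$
Taking $k=i$ gives $\Theta_{ij}\le0$.

If $i<0$ and $j\ge2$, take $k=0$. Each $v\in L_j\cap P_b$ is at distance exactly $j$ from some vertex of $L_0$. For the path $P_a$ through that vertex, the term $\beta_b$ can be omitted from the estimate of $d(u,v)$. The last coefficient $\kappa$ in (11) thus becomes $\kappa-1$, and $\Theta_{ij}\le-s_{0j}$. This also holds for $j=1$, where $s_{0j}=0$. By symmetry $\Theta_{ij}\le-s_{i0}$, and so
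$$\Theta_{ij}\le-\frac1{2\kappa^2}\sum_{u\in L_i,\,v\in L_j}\big(s(u)+s(v)\big)\qquad(i<0<j).$$

**Case 2: one of the layers is irregular, and $i<0<j$.** There are $O(n(t+1))$ such pairs. Going through $L_0$ gives $d(u,v)\le j-i+2$. Hence $\theta(u,v)\le O(1)-(s(u)+s(v))/\kappa$.

**Case 3: one of the layers is irregular, and $0\le i\le j$.** The case $i\le j\le0$ is symmetric. The vertex $v$ is at distance $j-i$ from some vertex of $L_i$. If $L_i$ is a ring, it follows that $\theta(u,v)\le O(1)$, and these pairs contribute $O(n(t+1))$.

If $L_i$ is not a ring, there is a ring $L_k$ with $0\le k<i$ and $i-k\le t+1$. Any two vertices of $L_i$ are then within distance $2t+4$, so $\theta(u,v)\le O(t+1)$.

There are only $O(E+1)$ pairs of this last kind. Indeed, suppose $L_i$ has $e\ge1$ surplus vertices, and $m$ vertices lie in or beyond $L_i$. Then $L_i$ accounts for at most $(\kappa+1)em$ pairs, while its surplus vertices contribute at least $em/2$ to $E$. An extreme layer without surplus accounts for $O(1)$ pairs.

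The sum of $s(u)+s(v)$ over all pairs with $i<0<j$ is at least $nE/4$. The three cases and (10) therefore give
$$\frac{nE}{8\kappa^2}\le O\big(n(t+1)\big)+O\big((t+1)(E+1)\big).$$
As $t=O(n^{2/3})$, we get $E=O(t+1)=O(\sqrt E+1)$. Hence $E$ and $t$ are bounded. Each surplus vertex has at most $E$ vertices beyond it, so all but $O(1)$ vertices lie in one tube of regular layers.

The estimates above now show that $\sum\Theta_{ij}\ge-O(n)$, where every $\Theta_{ij}\le0$. Within our tube, Lemma 3 gives $\Theta_{ij}\le-1$ whenever $j-i\ge4$ and $L_i,\dots,L_j$ is not straight. So only $O(n)$ subtubes are not straight.

If two consecutive rows have different patterns, with $k$ rows before them and $k'$ after, then $kk'=O(n)$. Since $k+k'=n/\kappa-O(1)$, one of $k,k'$ is bounded. After discarding $O(1)$ layers, all rows therefore have the same pattern. The remaining tube is straight, since otherwise none of its quadratically many subtubes would be. ∎

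We next compare the ends of such a graph $G$ with those of a capped tube. Discard ten more rings at each end of the straight tube, and rename the remaining rings $L_0,\dots,L_k$. Identify their union $T$ with a part of $U_\kappa$.

Let $M$ be the suitably translated capped tube whose body contains $T$, and which has as many vertices below $T$ and above $T$ as $G$ has. It exists because an end can be lengthened one vertex at a time; for $\kappa=4$ the two kinds of end alternate.

Distances between vertices of $T$ agree in $G$, $M$ and $U_\kappa$. Indeed, an excursion from $T$ uses at least two edges and returns to the ring it left, so it is never a shortcut.

Put $S=L_{k-10}$. In either graph, let $X$ denote the upper side of $S$. The next proof applies the comparison of layer sequences, used for remoteness in [4], to all vertices of $S$ at once.

**Proposition 3.** *We have $\sigma_G(S,X)\le\sigma_M(S,X)$. Equality implies that there is an isomorphism from $G[S\cup X]$ to $M[S\cup X]$ fixing $S$ pointwise.*

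*Proof.* In either graph, for $c\in S$, let $R_j(c)$ count the vertices of $X$ at distance greater than $j$ from $c$. Then $\sigma(S,X)=\sum_c\sum_{j\ge0}R_j(c)$. The numbers $R_0(c),R_1(c),R_2(c)$ are the same in $G$ and $M$.

All of $S$ is within distance 2 of $c$. So for $j\ge3$, the set $N_j(c)\cap X$ is a cutset whenever $R_j(c)>0$. Thus $R_j(c)\le(R_{j-1}(c)-\kappa)_+$, and the terms of
$$\delta(c)=\sum_{j\ge2}\Big(\big(R_2(c)-\kappa(j-2)\big)_+-R_j(c)\Big)$$
are nonnegative. Moreover,
$$\sigma_M(S,X)-\sigma_G(S,X)=\sum_c\delta_G(c)-\sum_c\delta_M(c).\tag{12}$$

Write $R_2(c)=\kappa(r-2)+\rho$ with $1\le\rho\le\kappa$. If the term of $\delta(c)$ with index $j<r$ is positive, so is the next. The sizes of the sets $N_j(c)\cap X$, $3\le j\le r+1$, are therefore
$$(\kappa,\dots,\kappa,\rho)\ \text{ if }\delta(c)=0,\qquad(\kappa,\dots,\kappa,\kappa+1,\rho-1)\ \text{ if }\delta(c)=1.\tag{13}$$

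**Step 1: the values in $M$.** For $\kappa=3,5$, let $P$ be the largest position and put $g=P-c-\kappa j$. The position $P-\kappa$ is used twice, so for $j\ge2$ formula (8) gives
$$R_j(c)=g_++[g\ge-1]+[g>\kappa\text{ or }g=\kappa-1].$$
This equals $(g+2)_+$, except that it is smaller by one for the $\kappa$ values $g\in\{0,\dots,\kappa\}\setminus\{\kappa-1\}$. The elements of $S$ represent all residues modulo $\kappa$. Hence $\sum_c\delta_M(c)=\kappa$, and each value of $\rho$ occurs for exactly one $c$. Let $c^*$ be the vertex with $\rho=1$. It has $\delta_M(c^*)=0$.

For $\kappa=4$, let $q$ be the largest height and put $g=q-h(c)-2j$. By (6), $R_j(c)$ equals $(2g+1)_+$ at an edge end and $(2g+2)_+$ at a vertex end. So every $\delta_M(c)$ is 0. Choose $c^*\in S$ with $q-h(c^*)$ even. It has $\rho=1$ at an edge end and $\rho=2$ at a vertex end.

From now on assume $\sigma_G(S,X)\ge\sigma_M(S,X)$. It suffices to construct the isomorphism.

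**Step 2: $\delta_G(c^*)=0$.** For $\kappa=4$ this follows from (12). For $\kappa=3,5$, Lemma 2 and (13) show that $\delta_G(c)\ge1$ for each of the $\kappa-1$ vertices $c\ne c^*$. They also show that $\delta_G(c^*)\ne1$. By (12) the total is at most $\kappa$, so $\delta_G(c^*)=0$.

**Step 3: comparing distances.** Let $r$ and $\rho$ now refer to $c^*$, and put $K_j=N_j(c^*)\cap X$. In both graphs $K_4,\dots,K_r$ is a tube, followed by $\rho$ further vertices.

Put $r'=r$ if $\kappa=4$, and $r'=r-1$ otherwise. By (U3), the sets $K_4,\dots,K_{r'}$ in $M$ are slanted rings of the body. For $\kappa=3,5$, the cap is $K_r\cup K_{r+1}$.

The ring $K_4$ and the earlier vertices of $X$ lie in $T$, so they are common to both graphs. Identify the later rings of $G$, up to $K_{r'}$, with those of $M$ by following the columns from $K_4$. Every vertex of $K_4$ is higher than every vertex of $S$ by at least $4\eta-2(\eta+1)\ge2$. So (U2) gives
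$$d_G(c,v)\le d_M(c,v)\qquad(c\in S)\tag{14}$$
for all $v\in X$ up to and including $K_{r'}$.

We claim that the vertices beyond $K_{r'}$ are attached to it in the same way in both graphs.

For $\kappa=3,5$, each vertex of $K_r$ has degree at least $\kappa$ and exactly one neighbor in $K_{r+1}$. It therefore has at least two neighbors in $K_{r-1}$. Hence each is the upper end of exactly one diagonal, and all signs in that row agree. This is the cap of Definition 2.

For $\kappa=4$ and $\rho=1$, the last vertex is adjacent to all of $K_r$ in both graphs.

For $\kappa=4$ and $\rho=2$, the last two vertices have degree at least four. By planarity they are adjacent, each misses exactly one vertex of $K_r$, and the missed vertices are opposite. In $M$ they miss the highest and the lowest vertex.

In the only other arrangement, both are adjacent to the lowest vertex $u$. By (6), $u$ is a nearest vertex of $K_r$ in $M$ to every $c\in S$. It is the unique nearest vertex when $c$ is in its column. In this arrangement (14) would therefore hold for both last vertices, and strictly at least once. That contradicts our assumption, and the claim follows.

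By splitting a shortest path in $M$ at its last vertex in $K_{r'}$, we see that (14) holds for all $v\in X$. Our assumption then forces equality throughout.

**Step 4: the diagonals.** The graphs can now differ only in a diagonal between $K_4$ and $K_{r'}$. In each cell, one possible diagonal rises by less than $\eta$ and the other by more than $\eta$. The graph $M$ has the former.

Suppose $G$ has the latter, say $uv$ with $h(v)>h(u)+\eta$. Take $c\in S$ in the column of $u$. By (U1),
$$d_G(c,v)\le d_M(c,u)+1<\frac{h(v)-h(c)}\eta\le d_M(c,v),$$
contrary to equality in (14). So our identification is an isomorphism. ∎

**Theorem 2.** *There is a constant $C$ with the following property. Let $\kappa\in\{3,4,5\}$ and $n\ge25$. Then $W(M_n^\kappa)=w_\kappa(n)$, and every $G\in\mathcal G_\kappa$ of order $n$ that is not isomorphic to $M_n^\kappa$ satisfies*
$$W(G)\le w_\kappa(n)-\frac n\kappa+C.$$
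*In particular, for all sufficiently large $n$ the maximum Wiener index in $\mathcal G_\kappa$ is $w_\kappa(n)$, and only $M_n^\kappa$ attains it.*

*Proof.* The first assertion is part of Proposition 1. For the second, we may assume that $n$ is large and $W(G)\ge w_\kappa(n)-n$. Proposition 2 applies, so we can define $T$, $S$ and $M$ as above, with $k=n/\kappa+O(1)$.

In either graph, let $Z$ and $Z'$ be the sets of vertices above and below $T$. Both have bounded size. By Proposition 3,
$$\Delta=\sigma_M(S,Z)-\sigma_G(S,Z)=\sigma_M(S,X)-\sigma_G(S,X)$$
is a nonnegative integer, and it is bounded. Define $\Delta'$ in the same way at the lower end.

We compare $W(M)$ and $W(G)$. Pairs within $T$ contribute equally. Pairs within $Z\cup Z'$ contribute $O(1)$ to the difference, since their distances are bounded within one end and equal to $k+O(1)$ between the ends.

Let $u\in L_i$ with $i\le k-10$, and let $c\in S$ be in the column of $u$. Every path from $u$ to $z\in Z$ crosses $L_k$. By (U2) and translation invariance,
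$$d(u,z)=d(c,z)+k-10-i$$
in both graphs. Each of these layers thus contributes $\Delta$ to the difference through its pairs with $Z$. The other ten layers contribute $O(1)$. The lower end is symmetric, so
$$W(M)-W(G)=\frac n\kappa(\Delta+\Delta')+O(1).$$

If $\Delta+\Delta'\ge1$, the bound follows from Proposition 1. Otherwise $G\cong M$ by Proposition 3. Then $G$ is a capped tube other than $M_n^\kappa$, and Proposition 1 again gives the bound. ∎

The tubes with two vertex ends show that the gap $n/\kappa$ is best possible for $\kappa=4$ and even $n$.

## 6. Non-simple Graphs and Remaining Conjectures

For even $n$, the paper [4] gives a non-simple triangulation with Wiener index $\frac{n^3}{12}+\frac{2n}3-1$ and conjectures that it is optimal. It also gives a non-simple quadrangulation with Wiener index $\frac{n^3}{12}+\frac{n^2}4-\frac n3$. The argument of [2] adapts to show that the first is not optimal for $n\ge6$, while the second is optimal.

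**Proposition 4.** *Allow multiple edges.*

*(a) The maximum Wiener index of a triangulation of order $n$ is $\lfloor n(n+2)(2n-1)/24\rfloor$.*

*(b) The maximum Wiener index of a quadrangulation of even order $n$ is $\frac{n^3}{12}+\frac{n^2}4-\frac n3$.*

*Proof.* Add the face boundaries one at a time, each sharing an edge with an earlier one. Every intermediate graph is 2-connected. If it has order $p$, the distances from any one of its vertices sum to at most $\sum_{j\ge0}(p-1-2j)_+=\lfloor p^2/4\rfloor$.

(a) Each face after the first adds at most one vertex. Hence $W\le\sum_{p=1}^n\lfloor p^2/4\rfloor$, which is the stated value. For equality, draw the square of a path as a triangulated polygon, and repeat every chord outside the polygon.

(b) A face may now add two adjacent vertices. If this raises the order to $p$, their pairs contribute at most $2\lfloor p^2/4\rfloor-1$. That exceeds the two corresponding terms in (a) by $\lfloor p/2\rfloor-1$. Regard the first face as such a step, starting from an edge. These values of $p$ differ by at least two, so the total excess is at most $\binom{n/2}2$. This gives the stated value, which the example in [4] attains. ∎

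The conjectures of [4] for simple graphs remain open for the finitely many orders between the computer searches reported there and the threshold in Theorem 2. Some restriction on $n$ is necessary for $\kappa=5$: those searches found Wiener index 630 at order 24, whereas $w_5(24)=629$.
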